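\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pt}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{The boundary of chaos for plateau maps:\\ a proof by connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Glendinning and Hege which classifies the boundary of chaos for plateau maps with two monotonic branches. The boundary is an arc, and each renormalization box contains a subarc of it. Identities between words show that neighbouring subarcs meet, so together they fill the arc. This removes the need to construct horseshoes, to study the dynamics left outside each induced map, or to examine the parameters between the boxes. The same method proves the case of two increasing branches, which was previously quoted, and the line segments of anharmonic transitions are found explicitly.
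\end{abstract}

\section{Introduction}\label{sect:intro}
A basic question about a family of maps is how its topological entropy first becomes positive. For maps of the interval with two monotonic branches and one discontinuity, the answer depends on the orientations of the branches. When both increase, the transitions are related to those of circle maps \cite{GPTT,MT1986}. A decreasing branch allows a further robust transition, the anharmonic cascade \cite{G1993}. The sequences of renormalizations that can occur at the onset of chaos are described in \cite{G2014}.

Plateau maps are a convenient setting for this question. They are made by flattening an expanding map on an interval $(a,b)$, and their entropy is carried by the orbits that avoid this interval. For two increasing branches, the parameters with positive entropy were determined by Labarca and Moreira \cite{LM2006} and by Glendinning and Sidorov \cite{GS2015}. Komornik, Steiner and Zou \cite{KSZ} gave a simpler description using three substitutions. Glendinning and Hege \cite[Theorem 9.1]{GH} dealt with the other orientations (see also \cite{Hege}). They showed that the boundary of chaos is a curve, and that its points either renormalize to the increasing case or have an infinite sequence of other renormalizations. Such a sequence determines a line segment if it is an anharmonic cascade, and a point otherwise. More recently Ding, Steiner and Sun \cite{DSS} have studied admissibility and the variation of entropy for two decreasing branches. We know of no proof of the classification besides that of \cite{GH,Hege}.

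The central step in \cite{GH} is to show that a list of boxes in parameter space covers the boundary. The proof there uses horseshoes to find the entropy on the edges of parameter space, and follows the orbits that escape each induced map. It refers to \cite{G2014} for parameters outside the boxes, and to \cite{GS2015} for the increasing case. In this paper those four ingredients are replaced by two observations.

The first is that zero entropy passes from one box to the next. If the largest hole in a box gives zero entropy, then so do two whole edges of the box, and one of these edges controls the largest hole in the next box. The second is that the covering follows from connectedness. The boundary for each induced family is a subarc of the original boundary, so it is enough to check that consecutive subarcs meet and that the two ends are reached. The only result from dynamics that we quote is Furstenberg's formula relating the entropy and dimension of a subshift.

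Several ideas are taken from earlier work. The list of boxes, the parametrization of the boundary by $a+b$ and the count of word lengths in the final step are from \cite{GH}. That paper also records the points where boxes touch, and one of the overlaps, but does not use them to prove the covering. The tree of words in section~\ref{sect:A} is the classical construction of standard words \cite[Chapter 2]{Lothaire}, and corresponds to the substitutions of \cite{KSZ}. The ordering of the associated periodic orbits is also classical, and is used in \cite{GS2015}.

Section~\ref{sect:basic} fixes notation and expresses the entropy symbolically. In section~\ref{sect:arc} the boundary is shown to be an arc, and section~\ref{sect:induced} contains the one lemma needed about induced maps. Two increasing branches are treated in section~\ref{sect:A}, and the first renormalization in the other cases in section~\ref{sect:first}. The classification, Theorem~\ref{thm:main}, is proved in section~\ref{sect:main}, and section~\ref{sect:discussion} has some closing comments.

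\section{Basic definitions}\label{sect:basic}
Let $a_m<a_M\le b_M<b_m$, and put $I=[a_m,b_m]$, $I_0=[a_m,a_M]$ and $I_1=[b_M,b_m]$.

\begin{definition}
An \emph{expanding double cover} $f$ consists of two homeomorphisms $I_0\to I$ and $I_1\to I$ whose inverses $\phi_0$ and $\phi_1$ have Lipschitz constant $\lambda^{-1}<1$. It is of class $A$ if both branches increase, class $B$ if only the left one increases, class $C$ if both decrease, and class $D$ if only the right one increases.
\end{definition}

This includes the differentiable covers of \cite{GH}. Fix $c\in[a_M,b_M]$. The \emph{complete family of plateau maps} derived from $f$ is
\[
F_{a,b}(x)=\begin{cases}\phi_0^{-1}(\min\{x,a\}) & \text{if } x\le c,\\
\phi_1^{-1}(\max\{x,b\}) & \text{if } x>c,\end{cases}
\qquad (a,b)\in R=I_0\times I_1 .
\]
The open interval from $a$ to $b$ is the \emph{hole}. We picture $R$ with $a$ horizontal and $b$ vertical.

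The itinerary $k(x)$ has a $0$ for each iterate of $x$ in $[a_m,c]$ and a $1$ for each iterate in $(c,b_m]$. The \emph{kneading invariant} is the pair $k_-=0\,k(\phi_0^{-1}(a))$, $k_+=1\,k(\phi_1^{-1}(b))$. As usual for piecewise monotonic maps, $h_{top}(F_{a,b})$ is the exponential growth rate of the number of words of length $n$ that begin itineraries.

\begin{definition}
Let $P\subset R$ be the set on which $h_{top}(F_{a,b})>0$, and let $Z=R\setminus P$. The \emph{boundary of chaos} is $\cC=\overline P\cap\overline Z$.
\end{definition}

For a word $w=w_1\dots w_n$, write $|w|=n$ and $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$. The \emph{address} $\alpha(s)$ of a sequence $s=s_0s_1\dots$ is the point common to all the intervals $\phi_{s_0\dots s_n}(I)$. The map $\alpha$ is continuous, and $\alpha(ws)=\phi_w(\alpha(s))$. We abbreviate the parameter $(\alpha(s),\alpha(t))$ to $\pt{s}{t}$, and denote the shift by $\sigma$.

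If $\alpha(s)\in\{a_m,a_M,b_M,b_m\}$, then $\alpha(\sigma s)\in\{a_m,b_m\}$. Each of $a_m,b_m$ lies in just one of $I_0,I_1$, so each is the address of just one sequence. It follows that no periodic sequence has address $a_M$ or $b_M$. It also follows that the set $N$ of sequences having a shift with one of these four addresses is countable. Since $I_0\cap I_1\subset\{a_M\}$, induction on $|w|$ gives
\begin{equation}\label{eq:code}
s\notin N\ \text{ and }\ \alpha(s)\in\phi_w(I)\quad\Longrightarrow\quad s\text{ begins with }w.
\end{equation}

The sequences that avoid the hole form the subshift
\[
\Sigma_f(a,b)=\{s~|~\alpha(\sigma^ks)\notin(a,b)\text{ for all }k\ge0\}.
\]
Give two sequences distance $2^{-n}$ if their longest common prefix has length $n$, and let $\dim$ denote Hausdorff dimension. Furstenberg's formula \cite[Proposition III.1]{F1967} says that a non-empty closed set $\Omega$ of sequences with $\sigma\Omega\subset\Omega$ has entropy $\log2\cdot\dim\Omega$.

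\begin{lemma}\label{lem:entropy}
$h_{top}(F_{a,b})=\log 2\cdot\dim\Sigma_f(a,b)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closure of the set of itineraries. It suffices to show that $\Omega$ and $\Sigma_f(a,b)$ differ by a countable set. In one direction, every $s\in\Sigma_f(a,b)\setminus N$ is the itinerary of $\alpha(s)$.

For the other, let an orbit $(x_k)$ with itinerary $s$ first meet $[a,b]$ at time $n\le\infty$. If $n$ is finite then $x_{n+1}$ has two possible values, so each finite $n$ allows finitely many itineraries. For $k<n$ we have $x_k=\phi_{s_k}(x_{k+1})$, and hence $|x_k-\alpha(\sigma^ks)|\le\lambda^{k-n}|I|$. A point of $\Omega$ is therefore either one of the countably many itineraries with finite $n$, or a limit of itineraries with $n\to\infty$. In the second case it lies in $\Sigma_f(a,b)$.
\end{proof}

\begin{lemma}\label{lem:easy}
Enlarging the hole keeps a parameter in $Z$, and shrinking it keeps a parameter in $P$. The corner $(a_M,b_M)$ lies in $P$. The left edge $a=a_m$ and the top edge $b=b_m$ lie in $Z$.
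\end{lemma}

\begin{proof}
The set $\Sigma_f(a,b)$ decreases as the hole grows, and $\Sigma_f(a_M,b_M)$ contains every sequence. If $a=a_m$, the hole contains the interior of $I_0$, so $\Sigma_f(a,b)\subset N\cup\{1^\infty\}$ is countable. The case $b=b_m$ is the same.
\end{proof}

Reflecting the interval exchanges the symbols $0$ and $1$, the two ends of the hole, and the classes $B$ and $D$. Arguments `by symmetry' refer to this reflection.

\section{The boundary is an arc}\label{sect:arc}
Write $(a,b)\le(a',b')$ if $a\le a'$ and $b\le b'$.

\begin{lemma}\label{lem:arc}
The set $\cC$ is non-empty and totally ordered by $\le$, and $\pi(a,b)=a+b$ maps it homeomorphically onto a compact interval.
\end{lemma}

\begin{proof}
Suppose that $(a,b)$ and $(a',b')$ lie in $\cC$, with $a<a'$ and $b>b'$. Take a point of $P$ close to the first and a point of $Z$ close to the second. The point of $Z$ has the smaller hole, contradicting Lemma~\ref{lem:easy}. So the compact set $\cC$ is totally ordered, and $\pi$ is injective on it.

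By Lemma~\ref{lem:easy}, $P$ is star-shaped about $(a_M,b_M)$ and $Z$ is star-shaped about $(a_m,b_m)$. Hence $\pi(\overline P)$ and $\pi(\overline Z)$ are compact intervals, and they meet because their union is $\pi(R)$. A fibre of $\pi$ in $R$ is connected, so if it meets both $\overline P$ and $\overline Z$ then it meets $\cC$. Thus $\pi(\cC)=\pi(\overline P)\cap\pi(\overline Z)$.
\end{proof}

We can therefore speak of the \emph{lower end} and the \emph{upper end} of $\cC$. Two consequences will be used. A connected subset of $\cC$ contains the whole subarc between any two of its points. If two points of $\cC$ lie on a horizontal or vertical line, the subarc between them is a line segment.

\section{Induced maps}\label{sect:induced}
A \emph{pair} $(u,v)$ consists of a word $u$ beginning with $0$ and a word $v$ beginning with $1$. Let $\theta$ be the substitution $0\mapsto u$, $1\mapsto v$, and let $J=[l,r]$ be the convex hull of the addresses of all sequences $\theta(s)$. Note that
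\begin{equation}\label{eq:wide}
l\le\alpha(u^\infty)<a_M\le b_M<\alpha(v^\infty)\le r .
\end{equation}
The intervals $\phi_u(J)\subset I_0$ and $\phi_v(J)\subset I_1$ are the hulls of the addresses of the sequences $u\theta(s)$ and $v\theta(s)$ respectively, so they lie at the two ends of $J$. Hence $\phi_u$ and $\phi_v$ are the inverse branches of an expanding double cover $g$ of $J$, whose address map is $\alpha\circ\theta$.

The parameter rectangle $\phi_u(J)\times\phi_v(J)\subset R$ of $g$ is the \emph{box} of the pair. It is written $A(u,v)$, $B(u,v)$, $C(u,v)$ or $D(u,v)$ according to the class of $g$, and its sides have lengths at most $\lambda^{-|u|}|I|$ and $\lambda^{-|v|}|I|$. We call its top left corner $(l,r)$ the \emph{outer corner}. From $l=\min\phi_u(J)$ and $r=\max\phi_v(J)$ we find
\begin{equation}\label{eq:corners}
\begin{array}{c|cccc}
\text{class of }g & A&B&C&D\\ \hline
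(l,r)&\pt{u^\infty}{v^\infty}&\pt{u^\infty}{vu^\infty}&\pt{(uv)^\infty}{(vu)^\infty}&\pt{uv^\infty}{v^\infty}
\end{array}
\end{equation}
For a box $X$, let $Z_X$ and $\cC_X$ be the zero entropy set and the boundary of chaos of the plateau maps $G_{a,b}$ derived from $g$, with the same $c$.

\begin{definition}
A pair, or its box, is a \emph{renormalization} if
\begin{itemize}
\item[(R1)] its outer corner lies in $Z$; and
\item[(R2)] $\phi_w(J)$ misses the interior of $J$ for every non-empty proper suffix $w$ of $u$ or $v$.
\end{itemize}
\end{definition}

By (R2) and (\ref{eq:wide}), the intermediate iterates of $J$ avoid the hole and $c$. So $G_{a,b}$ is the induced map equal to $F_{a,b}^{|u|}$ on $[l,c]$ and $F_{a,b}^{|v|}$ on $(c,r]$, and $\theta$ takes its kneading invariant to that of $F_{a,b}$.

\begin{lemma}\label{lem:induce}
If a box $X$ satisfies {\rm(R1)}, then $Z_X\subset Z$. In particular, the left and top edges of $X$ lie in $Z$. If $X$ is a renormalization, then $Z_X=Z\cap X$, and so $\cC_X\subset\cC$.
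\end{lemma}

\begin{proof}
Let $(a,b)\in X$. Take $s\in\Sigma_f(a,b)\setminus N$, and suppose that some shift $t$ of $s$ has its address in $J$. This address is outside the hole, so it lies in $\phi_u(J)$ or $\phi_v(J)$. By (\ref{eq:code}), $t=ut'$ or $t=vt'$ with $\alpha(t')\in J$. Repeating the argument gives $t\in\theta(\Sigma_g(a,b))$. Therefore
\[
\Sigma_f(a,b)\subset N\cup\Sigma_f(l,r)\cup\bigcup_w w\,\theta(\Sigma_g(a,b)),
\]
where $w$ runs over all finite words.

As $u$ and $v$ begin with different symbols, $\theta$ multiplies the length of a longest common prefix by a factor between $1$ and $\max(|u|,|v|)$. So a set has dimension zero if and only if its image under $\theta$ does. Dimension zero is also preserved by prefixing a word and by countable unions. Thus (R1) gives $Z_X\subset Z$, and the claim about the edges follows from Lemma~\ref{lem:easy} applied to $g$.

If (R2) holds, then $\theta(\Sigma_g(a,b))\subset\Sigma_f(a,b)$, because a shift that starts in the middle of a block $u$ or $v$ has its address outside the interior of $J$. Hence $Z\cap X\subset Z_X$.
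\end{proof}

Renormalizations can be repeated. The box of a pair $(u',v')$ for $g$ is the box of $(\theta(u'),\theta(v'))$ for $f$, with the same induced cover. By induction, the conclusions of Lemma~\ref{lem:induce} hold for every box reached by finitely many renormalizations. In particular, each such box meets $\cC$.

\section{Boundary of chaos for class $A$}\label{sect:A}
Let $f$ be of class $A$. Consider the binary tree of pairs with root $(0,1)$, in which $(u,v)$ has the children $(u,vu)$ and $(uv,v)$. By induction, $|u|$ and $|v|$ are coprime and
\begin{equation}\label{eq:central}
uv=01w,\qquad vu=10w
\end{equation}
for some word $w$. This word is empty at the root, and becomes $wu$ and $wv$ at the two children. Let $q=|uv|$, and let $p$ be the number of ones in $uv$. The fractions $p/q$ are formed by repeatedly taking mediants, starting from $0/1$ and $1/1$, so each rational in $(0,1)$ appears once. Put $A_{p/q}=A(uv,vu)$.

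\begin{lemma}\label{lem:Aren}
Each $A_{p/q}$ is a renormalization.
\end{lemma}

\begin{proof}
The root satisfies (R1). The outer corners $\pt{u^\infty}{(vu)^\infty}$ and $\pt{(uv)^\infty}{v^\infty}$ of the children of $(u,v)$ lie on the left and top edges of $A(u,v)$. So every pair in the tree satisfies (R1), by Lemma~\ref{lem:induce}. The outer corner $\pt{u(vu)^\infty}{(vu)^\infty}$ of $A_{p/q}$ is on the top edge of $A(u,vu)$, so it too lies in $Z$.

For (R2), put $m=|u|$ and $z_k=\alpha(\sigma^k(uv)^\infty)$, with indices modulo $q$. The interval of $A_{p/q}$ is $J=[z_0,z_m]$. For $2\le k\le q$, the words $uv$ and $vu$ have the same suffix of length $q-k$, and the corresponding inverse branch maps $J$ increasingly onto $[z_k,z_{k+m}]$. Thus $z_k<z_{k+m}$ whenever $k\not\equiv1$. Since $m$ and $q$ are coprime, this orders the whole orbit:
\begin{equation}\label{eq:order}
z_{1+m}<z_{1+2m}<\dots<z_{1+qm}=z_1 .
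\end{equation}
The intervals $[z_k,z_{k+m}]$, $2\le k\le q$, are the $q-1$ different gaps in this list, and $J$ is the one with $k=q$. The remaining suffixes are $1w$ and $0w$. The interval $\phi_{1w}(J)$ starts at $z_1$ and $\phi_{0w}(J)$ ends at $z_{1+m}$, so neither meets the interior of $J$.
\end{proof}

The shift permutes the list (\ref{eq:order}) by a cyclic rotation. So this is the well-ordered orbit with rotation number $p/q$, and $(uv,vu)$ is the pair of balanced words called $(r^-_{p/q},r^+_{p/q})$ in \cite{GH}.

To see how the boxes are arranged, attach the interval $[\alpha(wu^\infty),\alpha(wv^\infty)]$ to each pair of the tree. Its length is positive and at most $\lambda^{-|w|}|I|$, and at the root it is $I$. The two children have the intervals
\[
[\alpha(wu^\infty),\alpha(w(uv)^\infty)]\quad\text{and}\quad[\alpha(w(vu)^\infty),\alpha(wv^\infty)].
\]
These are what remains of the parent's interval on removing the interior of
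\[
T_{p/q}=[\alpha(w(uv)^\infty),\alpha(w(vu)^\infty)].
\]
As in the middle thirds construction, the $T_{p/q}$ are therefore the closures of the gaps of a Cantor set $K\subset I$ which contains $a_m$ and $b_m$. By (\ref{eq:central}),
\begin{equation}\label{eq:square}
A_{p/q}=\phi_{01}(T_{p/q})\times\phi_{10}(T_{p/q}).
\end{equation}
Define $\gamma(t)=(\phi_{01}(t),\phi_{10}(t))$ for $t\in I$. On this curve $f^2(a)=f^2(b)$, and both coordinates increase strictly with $t$. The set $\cS=\gamma(K)$ is the curve with the interiors of the boxes $A_{p/q}$ removed.

\begin{proposition}\label{prop:A}
In class $A$, the arc $\cC$ runs from $\pt{010^\infty}{10^\infty}$ to $\pt{01^\infty}{101^\infty}$. It is the union of $\cS$ and, for each box $X=A_{p/q}$, with pair $(U,V)$, the following three sets:
\begin{itemize}
\item the horizontal segment from $\pt{U^\infty}{VU^\infty}$ to $\pt{UVU^\infty}{VU^\infty}$;
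\item the arc $\cC_X$;
\item the vertical segment from $\pt{UV^\infty}{VUV^\infty}$ to $\pt{UV^\infty}{V^\infty}$.
\end{itemize}
\end{proposition}

\begin{proof}
Every neighbourhood of a point of $\cS$ contains a box $A_{p/q}$, and so meets $\cC$. Hence $\cS\subset\cC$.

If $a<\phi_{01}(a_m)$, the hole contains the interior of $\phi_{01}(I)$, together with its left end. A sequence in $\Sigma_f(a,b)\setminus N$ then cannot contain $01$, so $\Sigma_f(a,b)$ is countable. The same holds if $b>\phi_{10}(b_m)$. Thus $\cC\subset\phi_{01}(I)\times\phi_{10}(I)$, and its ends are $\gamma(a_m)$ and $\gamma(b_m)$, which are the stated points.

Since $\cC$ is totally ordered, a point of $\cC\setminus\cS$ lies between $\gamma(t_1)$ and $\gamma(t_2)$ for some $T_{p/q}=[t_1,t_2]$. By (\ref{eq:square}), these are the corners $\pt{U^\infty}{VU^\infty}$ and $\pt{UV^\infty}{V^\infty}$ of $X=A_{p/q}$. The previous paragraph, applied to the induced cover, shows that $\cC_X$ runs from $\pt{UVU^\infty}{VU^\infty}$ to $\pt{UV^\infty}{VUV^\infty}$. Each of the two segments therefore joins two points of $\cC$, and so lies in $\cC$. With $\cC_X$ they form a connected set, which must contain the subarc from $\gamma(t_1)$ to $\gamma(t_2)$.
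\end{proof}

By (\ref{eq:wide}) both segments have positive length. They are the heteroclinic transitions of \cite{GH}.

\begin{lemma}\label{lem:noarc}
Let $f$ be of any class, and let $W\subset\cC$. Suppose that every neighbourhood of each point of $W$ contains a class $A$ box reached by finitely many renormalizations. Then $W$ contains no non-trivial arc.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:A}, each such neighbourhood contains a horizontal and a vertical segment of $\cC$. An arc in $W$ agrees with $\cC$ near any of its interior points, so it contains a horizontal segment. Near the midpoint of this segment $\cC$ contains no vertical segment, a contradiction.
\end{proof}

\begin{corollary}\label{cor:A}
In class $A$, each point of $\cC$ is of one of the following kinds.
\begin{itemize}
\item[(i)] After $n\ge0$ renormalizations $A_{p_1/q_1},\dots,A_{p_n/q_n}$, it lies in the set $\cS$ of the induced cover.
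\item[(ii)] After $n\ge1$ such renormalizations, it lies on one of the two segments of the last box. If $(u,v)$ is the pair of that box in the original symbols, then $(k_-,k_+)$ is one of
\[
(u^\infty,vu^\infty),\quad(uvu^\infty,vu^\infty),\quad(uv^\infty,v^\infty),\quad(uv^\infty,vuv^\infty).
\]
\item[(iii)] It lies in all the boxes of an infinite sequence of such renormalizations.
\end{itemize}
Case (ii) occurs on line segments contained in $\cC$. The points in cases (i) and (iii) form a set containing no non-trivial arc.
\end{corollary}

\begin{proof}
The three cases come from applying Proposition~\ref{prop:A} repeatedly. In case (iii) both word lengths tend to infinity, so the boxes shrink to a point. Lemma~\ref{lem:noarc} therefore applies to cases (i) and (iii) together.

It remains to find the kneading invariants. On the horizontal segment, $G_{a,b}$ sends its right plateau to the fixed point $l$, so $k_+=vu^\infty$. It sends its left plateau to $y=\phi_u^{-1}(a)$. Here $y\ge a$ by expansion away from $l$, and $y\le b$ because $a\le\phi_u(b)$. If $y\le c$, then $y$ is fixed and $k_-=u^\infty$. Otherwise $y$ maps to $l$ and $k_-=uvu^\infty$. On the vertical segment the same argument applies with the two sides exchanged.
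\end{proof}

\section{First renormalization for classes $B$, $C$ and $D$}\label{sect:first}
For the other classes we use the boxes of \cite[Theorems 6.1 and 7.1]{GH}:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\text{class }B: & A(0,11),\quad D(01,11),\quad C(010^{n+1},10^n)\ \ (n\ge0);\\[2pt]
\text{class }C: & A(01,11),\quad D(0,11),\quad B(00,1),\quad A(00,10);\\[2pt]
\text{class }D: & A(00,1),\quad B(00,10),\quad C(01^n,101^{n+1})\ \ (n\ge0).
\end{array}
\end{equation}
Reflection exchanges the first and third rows and reverses the second. In classes $B$ and $C$ the branch $\phi_1$ decreases, and the row begins with
\begin{equation}\label{eq:two}
A(u,11),\quad D(u',11),\qquad\text{where }\{u,u'\}=\{0,01\}.
\end{equation}
In both classes $\alpha(u^\infty)=a_m$, $\alpha(11u^\infty)=b_M$ and $u1^\infty=u'1^\infty=01^\infty$.

\begin{lemma}\label{lem:ren}
Every box in {\rm(\ref{eq:list})} is a renormalization.
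\end{lemma}

\begin{proof}
By symmetry we need only consider the boxes (\ref{eq:two}) and the $C$ boxes of class $B$.

The outer corner of $A(u,11)$ is on the left edge of $R$. The outer corner $\pt{01^\infty}{1^\infty}$ of $D(u',11)$ is on the top edge of $A(u,11)$. So Lemmas~\ref{lem:easy} and~\ref{lem:induce} give (R1) for both. In each case the only suffix in (R2) is $1$, and $r=\alpha(1^\infty)$. As $\phi_1$ decreases and fixes $r$, it maps $J$ to the right of $r$.

In class $B$, put $X_{-1}=D(01,11)$ and $X_n=C(010^{n+1},10^n)$ for $n\ge0$. By (\ref{eq:corners}), the interval $[l_n,r_n]$ of $X_n$ is given for all $n\ge-1$ by
\[
r_n=\alpha((10^{n+1})^\infty),\qquad l_n=\phi_0(r_n).
\]
Let $n\ge0$. Then $l_n=\alpha((010^n)^\infty)$, and $010^n$ is the left word of $X_{n-1}$. So $(l_n,r_{n-1})$ is on the top edge of $X_{n-1}$, and lies in $Z$ by induction. Also $r_{n-1}\le r_n$ by (\ref{eq:wide}), since $10^n$ is the right word of $X_n$. Hence $(l_n,r_n)\in Z$, which is (R1).

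The suffixes in (R2) are $10^{n+1}$ and powers of $0$. The branch $\phi_{10^{n+1}}$ decreases and fixes $r_n$, so it maps $[l_n,r_n]$ to the right of $r_n$. The branch $\phi_0$ maps $[a_m,r_n]$ into $[a_m,l_n]$, and hence so do its iterates.
\end{proof}

Define the \emph{tip} of a class $B$ family to be the top right corner $\pt{010^\infty}{10^\infty}$ of $R$. The boxes $X_n$ converge to the tip and each of them meets $\cC$, so the tip is the upper end of $\cC$. By symmetry, the tip of a class $D$ family is the bottom left corner $\pt{01^\infty}{101^\infty}$, and it is the lower end of $\cC$. The tip of a $B$ or $D$ box means the tip of its induced family.

\begin{proposition}\label{prop:BCD}
In classes $B$, $C$ and $D$, the arc $\cC$ is the union of the arcs $\cC_X$ over the boxes $X$ in the relevant row of {\rm(\ref{eq:list})}, together with the tip in classes $B$ and $D$. The tip of each $B$ or $D$ box in the row lies in $\cC_X$ for an $A$ box $X$ in the same row.
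\end{proposition}

\begin{proof}
By symmetry we may assume that the class is $B$ or $C$. The union $E$ in the statement lies in $\cC$ by Lemmas~\ref{lem:induce} and~\ref{lem:ren}. We show that $E$ is connected and contains both ends of $\cC$.

By Proposition~\ref{prop:A}, the upper end of the arc of $A(u,11)$ is $\pt{u1^\infty}{11u1^\infty}$. The tip of $D(u',11)$ is $\pt{u'1^\infty}{11u'1^\infty}$, which is the same point. So these two arcs meet. By symmetry, so do the arcs of $B(00,1)$ and $A(00,10)$ in class $C$. This also proves the claim about tips.

Any other two consecutive boxes $X,X'$ have a renormalization $Y$ in common. In the following table, Lemma~\ref{lem:ren} is applied to the induced covers, and the last column is found by substitution. The last row holds for $n\ge1$.
\[
\begin{array}{ll|ll|l}
X&Y\text{ in }X&X'&Y\text{ in }X'&\text{pair of }Y\\ \hline
D(0,11)&A(00,1)&B(00,1)&A(0,11)&(00,11)\\
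D(01,11)&A(00,1)&C(010,1)&A(01,11)&(0101,11)\\
X_{n-1}&A(00,10)&X_n&A(01,11)&(010^{n+1}10^n,10^n10^n)
\end{array}
\]
Thus $\cC_X\cap\cC_{X'}\supset\cC_Y\ne\emptyset$. The arcs of the row therefore have a connected union. In class $B$ the tip lies in the closure of this union. So $E$ is connected.

The box $A(u,11)$ has the same bottom left corner $(a_m,b_M)$ as $R$. By Proposition~\ref{prop:A}, the lower end of its arc is on its bottom edge, strictly to the left of its right edge. The lower end $e$ of $\cC$ is less than or equal to that point, so $A(u,11)$ is a neighbourhood of $e$ in $R$. By Lemma~\ref{lem:induce}, $e$ belongs to the arc of $A(u,11)$, and hence to $E$. The upper end of $\cC$ lies in $E$ by symmetry in class $C$, and because it is the tip in class $B$.
\end{proof}

\section{Boundary of chaos for classes $B$, $C$ and $D$}\label{sect:main}
We can now prove the classification. A \emph{sequence of $B$, $C$ and $D$ renormalizations} is one in which each step is a $B$, $C$ or $D$ box from the row of (\ref{eq:list}) for the current class.

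\begin{theorem}[Glendinning--Hege]\label{thm:main}
Let $F_{a,b}$, $(a,b)\in R$, be the complete family of plateau maps derived from an expanding double cover of class $B$, $C$ or $D$. Its boundary of chaos $\cC$ is a continuous curve. Apart from the end point at the tip of $R$ in classes $B$ and $D$, each point of $\cC$ satisfies one of the following.
\begin{itemize}
\item[(i)] Finitely many $B$, $C$ and $D$ renormalizations lead to an $A$ box, in which the point is of one of the three kinds in Corollary~\ref{cor:A}.
\item[(ii)] It lies in all the boxes of an infinite sequence of $B$, $C$ and $D$ renormalizations which eventually alternates between $B(00,1)$ and $C(010,1)$, or between $D(0,11)$ and $C(0,101)$.
\item[(iii)] It lies in all the boxes of an infinite sequence of $B$, $C$ and $D$ renormalizations not of this form.
\end{itemize}
The boxes of any sequence in (ii) intersect in a line segment of positive length contained in $\cC$. The boxes of any sequence in (iii) intersect in a single point of $\cC$, and the set of all such points contains no non-trivial arc.
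\end{theorem}

The tip is not mentioned in the statement in \cite{GH}. It is a corner of $R$, so it does not arise if the boundary is taken in the open rectangle, as in \cite[Definition 4.1]{GH}. That part of $\cC$ is still a curve, since $\cC$ is monotonic. On the closed rectangle the tip must be set aside, because it is a limit of boxes of (\ref{eq:list}) but belongs to none of them.

\begin{proof}
The set $\cC$ is a curve by Lemma~\ref{lem:arc}. Let $x\in\cC$ be different from the tip. If $x\in\cC_X$ for an $A$ box $X$ of the row, then (i) holds by Corollary~\ref{cor:A}. If not, Proposition~\ref{prop:BCD} gives a $B$, $C$ or $D$ box $X$ with $x\in\cC_X$, and shows that $x$ is not the tip of $X$. We can then repeat the argument in $X$. Either this process stops, giving (i), or it produces an infinite sequence, giving (ii) or (iii).

Now take any infinite sequence, and let $(u_k,v_k)$ be the pair of its $k$th box in the original symbols. The boxes are nested and each meets $\cC$, so their intersection meets $\cC$. A step makes $v_k$ longer unless its own right word is $1$, in which case $v_k$ is unchanged. By (\ref{eq:list}), the only such steps are $B(00,1)$, from class $C$, and $C(010,1)$, from class $B$. So $|v_k|$ is bounded exactly when these two steps eventually alternate. By symmetry, $|u_k|$ is bounded exactly when $D(0,11)$ and $C(0,101)$ eventually alternate.

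In case (iii) both lengths therefore tend to infinity, and the boxes shrink to a point. Each of them contains an $A$ box by Lemma~\ref{lem:ren}, so Lemma~\ref{lem:noarc} applies to the set of these points.

In case (ii) we may assume by symmetry that $v_k=v$ for all large $k$. Then $|u_k|\to\infty$, so the horizontal sides shrink to a point $a^*$. Every second box is now of class $B$, with interval $[l_k,\phi_v(l_k)]$ by (\ref{eq:corners}). Its vertical side is $[\phi_{vv}(l_k),\phi_v(l_k)]$, and $l_k\to a^*$. So the intersection of the boxes is
\begin{equation}\label{eq:segment}
\{a^*\}\times[\phi_{vv}(a^*),\phi_v(a^*)].
\end{equation}
This has positive length, because the only fixed point of $\phi_v$ is $\alpha(v^\infty)>b_M\ge a^*$.

Every point of (\ref{eq:segment}) is a limit of points on the left edges of the boxes, and so lies in $\overline Z$. Its top point is the limit of the tips of the $B$ boxes, and so lies in $\overline P$. Decreasing $b$ shrinks the hole, so the whole segment lies in $\overline P$ by Lemma~\ref{lem:easy}. Hence it is contained in $\cC$.
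\end{proof}

\section{Discussion}\label{sect:discussion}
The proof evaluates entropy directly only where the answer is immediate. It is positive when all sequences survive, and zero when one of the words $0$, $1$, $01$ or $10$ is forbidden. Lemma~\ref{lem:induce} carries these facts into each box, and connectedness then accounts for the whole boundary. Neither differentiability nor an upper bound on the slope is used.

The argument also gives the anharmonic segments explicitly. For example, take a class $C$ family and the cascade which starts at once with $B(00,1)$ and $C(010,1)$. These two steps compose to the substitution $0\mapsto00100$, $1\mapsto1$ of \cite[Section 3]{GH}. If $s$ is its fixed sequence beginning with $0$, then (\ref{eq:segment}) is the segment $a=\alpha(s)$, $\alpha(11s)\le b\le\alpha(1s)$.

The method needs the list of boxes in advance, and then shows that the list is complete. It also depends on there being exactly two parameters, since this is what makes the boundary an arc. Maps with more plateaus would need a different way of showing that no part of the boundary has been missed.

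\begin{thebibliography}{99}

\bibitem{DSS} Y. Ding, W. Steiner and Y. Sun, Open dynamical systems in topologically expansive decreasing Lorenz maps, arXiv:2610.03327 (2026).

\bibitem{F1967} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} \textbf{1} (1967) 1--49.

\bibitem{GPTT} J.-M. Gambaudo, I. Procaccia, S. Thomae and C. Tresser, New universal scenarios for the onset of chaos in Lorenz-type flows, \emph{Phys. Rev. Lett.} \textbf{57} (1986) 925--928.

\bibitem{G1993} P. Glendinning, The anharmonic route to chaos: kneading theory, \emph{Nonlinearity} \textbf{6} (1993) 349--367.

\bibitem{G2014} P. Glendinning, Renormalization for the boundary of chaos in piecewise monotonic maps with a single discontinuity, \emph{Nonlinearity} \textbf{27} (2014) R143--R162.

\bibitem{GH} P. Glendinning and C. Hege, The boundary of chaos for piecewise smooth maps and the boundary of positive Hausdorff dimension for survivor sets of open maps, arXiv:2508.21429 (2025). Numbered references are to this version.

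\bibitem{GS2015} P. Glendinning and N. Sidorov, The doubling map with asymmetrical holes, \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015) 1208--1228.

\bibitem{Hege} C. Hege, \emph{Open maps: the boundary of chaos for piecewise monotonic functions with one discontinuity}, PhD thesis, University of Manchester.

\bibitem{KSZ} V. Komornik, W. Steiner and Y. Zou, Unique double base expansions, arXiv:2209.02373 (2022).

\bibitem{LM2006} R. Labarca and C.G. Moreira, Essential dynamics for Lorenz maps on the real line and the lexicographical world, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{23} (2006) 683--694.

\bibitem{Lothaire} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{MT1986} R.S. MacKay and C. Tresser, Transition to topological chaos for circle maps, \emph{Physica D} \textbf{19} (1986) 206--237.

\end{thebibliography}

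\end{document}
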